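\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\mathsf{dist}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\ball}{\mathsf{B}}
\newcommand{\pset}{\mathcal{P}}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{A Short Proof of Almost-Optimal Sublinear Additive Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subgraph $H$ of an undirected unweighted graph $G$ is a \emph{spanner} with stretch function $f$ if any two vertices at distance $d$ in $G$ are at distance at most $f(d)$ in $H$. For all constants $k\ge 2$ and $\delta>0$, every $n$-vertex graph has a spanner with stretch function $d+O_{k,\delta}(d^{1-1/k})$ and $O\big(n^{1+\frac{1+\delta}{2^{k+1}-1}}\big)$ edges [Tan and Zhang, 2023].

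We give a short proof of this theorem. It needs no clustering of the graph, and the only result it quotes is the classical multiplicative spanner. It also eliminates $\delta$: the stretch function becomes $d+2^{O(k)}d^{1-1/k}$, and the number of edges becomes $O\big(n^{1+\frac{1}{2^{k+1}-1}}\log^3 n\big)$.
\end{abstract}

\tableofcontents

\section{Introduction}

A spanner keeps few edges of a graph while distorting its distances only slightly. Formally, a spanning subgraph $H$ of an undirected unweighted $n$-vertex graph $G=(V,E)$ has \emph{stretch function} $f$ if $\dist_H(s,t)\le f(\dist_G(s,t))$ for all $s,t\in V$. The basic question is how many edges a given $f$ requires.

For multiplicative stretch $f(d)=(2k-1)d$, a greedy algorithm achieves $O(n^{1+1/k})$ edges \cite{ADD93}. For constant additive stretch, $O(n^{4/3})$ edges suffice \cite{BKMP10}, and the exponent $4/3$ cannot be lowered \cite{AB17}.

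Between these regimes lie the \emph{sublinear additive} stretch functions $f(d)=d+O(d^{1-1/k})$. Thorup and Zwick \cite{TZ06} achieved them with $O\big(kn^{1+\frac{1}{2^{k+1}-1}}\big)$ edges using emulators, which are weighted graphs that need not be subgraphs of $G$. Abboud, Bodwin, and Pettie \cite{ABP18} showed that this exponent is the best possible. The spanners of \cite{TZ06,Pet09,Che13} were polynomially larger, until Tan and Zhang \cite{TZ23} proved the following theorem, the main result of their paper.

\begin{theorem}[\cite{TZ23}]\label{thm:tz}
Fix $\delta>0$ and an integer $k\ge 2$. For some constant $C=C(k,\delta)$, every undirected unweighted $n$-vertex graph has a spanner with $O\big(n^{1+\frac{1+\delta}{2^{k+1}-1}}\big)$ edges and stretch function $d+C\cdot d^{1-1/k}$.
\end{theorem}

Their proof is the only one we know of. It covers the graph by the balls of Bodwin and Vassilevska Williams \cite{BV21} and sorts the balls into size classes. Each demand path is then processed by a recursion tree, which is analyzed with one potential function per class. This drives an induction for pairwise spanners, and a second induction handles all pairs. The two base cases are the $+6$ spanners of \cite{Kav17} and \cite{BKMP10}.

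\subsection{Our results}

We give a simpler proof, which yields a stronger statement.

\begin{theorem}\label{thm:main}
For every integer $k\ge 1$, every undirected unweighted $n$-vertex graph has a spanner with $O\big(n^{1+\frac{1}{2^{k+1}-1}}\log^3 n\big)$ edges and stretch function $d+9\cdot 48^k\cdot d^{1-1/k}$. The constant in the size bound is absolute.
\end{theorem}

Theorem~\ref{thm:tz} follows, since $\log^3 n=O(n^{\delta/(2^{k+1}-1)})$ for fixed $k$ and $\delta$. In \cite{TZ23} the constant $C$ is $2^{O(k^22^k/\delta)}$, so it grows as the size approaches the optimal exponent. Here it depends on $k$ alone.

The proof consists of two greedy procedures, one induction, and one union bound. The ball cover, the size classes, the recursion tree with its potentials, the second induction, and both $+6$ spanners are no longer needed.

\subsection{Technical overview}

We start with a multiplicative spanner of constant stretch, so that moving the endpoints of a path by distance $\rho$ changes its additive error by only $O(\rho)$. For each scale $r$, we then aim for error $O(r^{k-1})$ on all shortest paths of length at most $r^k$. The quantity we keep track of is the \emph{load} of a family of paths, namely the largest number of them that pass close to one vertex.

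\paragraph{Pairwise spanners.}
Suppose that a family of paths of length at most $r^j$ has load $p$ at radius about $r^j$. We replace it by a family of subpaths with load $O(\sqrt{p\log n})$ at radius about $r^{j-1}$, in such a way that each original path can be imitated using four of the subpaths. Cutting each subpath into at most $r$ pieces gives the same problem with $j-1$ in place of $j$. After $k$ rounds the paths are single edges and the load is about $p^{1/2^k}$. By Cauchy--Schwarz, at most about $np^{1/2^{k+1}}$ edges remain.

To find the subpaths, we follow each path from both ends until it comes close to a \emph{hub}. A greedy rule chooses the hubs so that these prefixes and suffixes have load about $\sqrt p$, while only about $\sqrt p$ hubs lie within reach of any vertex. The remaining middle parts run between hubs, and standard path-buying handles them with load at most the number of hubs within reach. The choice of hubs is the main source of simplification. Step~2 of \cite[Section~3]{TZ23} bounds the number of demands per ball only on average, which is why balls of different sizes must be treated separately. Our bound holds at every vertex, so the sizes of balls play no role.

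\paragraph{From pairwise to all pairs.}
There are only $2^{O(m\log n)}$ subgraphs with $m$ edges. Hence a subgraph of this size that works for $p\approx m\log n$ random pairs is very likely to work for most pairs, and $O(\log n)$ repetitions take care of all of them. Solving $m\approx nm^{1/2^{k+1}}$ gives the exponent in Theorem~\ref{thm:main}.

\paragraph{Relation to earlier work.}
The plan of descending through the lengths $r^k,r^{k-1},\dots$, taking a square root of the number of demands each time, is due to Tan and Zhang \cite{TZ23}. Our Step~2 is their rule for handling large balls, applied to vertices; it descends from the path-buying method of \cite{BKMP10,Pet09,CGK13}. Buying a prefix and a suffix and joining them through a subset spanner is familiar from pairwise $+6$ spanners \cite{Kav17,Bod22}, and the device of serving a constant fraction of the pairs and repeating appears in \cite{Bod22}. The union bound is the Occam's razor argument of learning theory \cite{BEHW87}. Finally, Lemma~\ref{lem:hubs} is a local version of a known fact about elections: there is a small committee such that, for each other candidate, few voters prefer that candidate to all committee members \cite{ELS15,JMW20,CLRVW24}. We need a bound on the committee inside every ball, and we prove this version directly.

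\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:pairwise} builds spanners for path families of small load, and Section~\ref{sec:all} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Connected components can be treated separately, so we assume that $G=(V,E)$ is connected and $n\ge 2$. We fix $k\ge 1$ and put
\[
K=2^{k+1}-1,\qquad \lambda=\ceil{\log_2 n},\qquad \Lambda=576\lambda .
\]
We write $\dist$ for $\dist_G$, and $\ball(v,\rho)$ for the set of vertices within distance $\rho$ of $v$. For vertices $a,b$ on a path $\pi$, the subpath between them is $\pi[a,b]$, and a round bracket excludes the corresponding endpoint. Families of paths or lists are finite and may contain repetitions, which are counted with multiplicity.

\begin{definition}
The \emph{$\rho$-load} of a family of paths is the maximum, over all $v\in V$, of the number of its members that meet $\ball(v,\rho)$.
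\end{definition}

The following is the only result that we use without proof.

\begin{lemma}[\cite{ADD93}]\label{lem:mult}
For every integer $K\ge1$, the graph $G$ has a spanning subgraph $H_0$ with $O(n^{1+1/K})$ edges such that $\dist_{H_0}(u,v)\le(2K-1)\cdot\dist(u,v)$ for all $u,v\in V$. The implied constant is absolute.
\end{lemma}

Fix such an $H_0$. For $F\subseteq E$, define the \emph{error} of a pair $(u,v)$ as
\[
\err_F(u,v)=\dist_{H_0\cup F}(u,v)-\dist(u,v).
\]
The error of a shortest path is the error of its pair of endpoints. Enlarging $F$ never increases an error.

\begin{observation}\label{obs:err}
For every $F\subseteq E$:
\begin{enumerate}[(i)]
\item if $w$ lies on a shortest $u$-$v$ path in $G$, then $\err_F(u,v)\le\err_F(u,w)+\err_F(w,v)$;
\item for all $u,v,u',v'\in V$, we have $\err_F(u,v)\le\err_F(u',v')+2K\big(\dist(u,u')+\dist(v,v')\big)$.
\end{enumerate}
\end{observation}
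\begin{proof}
Part (i) is the triangle inequality in $H_0\cup F$. For (ii), let $\Delta=\dist(u,u')+\dist(v,v')$. Then $\dist_{H_0\cup F}(u,v)\le\dist_{H_0\cup F}(u',v')+(2K-1)\Delta$, while $\dist(u,v)\ge\dist(u',v')-\Delta$.
\end{proof}

\section{Pairwise Sublinear Additive Spanners}\label{sec:pairwise}

The goal of this section is the following lemma. Put $C_j=27K(4^j-1)$, so that $C_0=0$ and $C_j\ge 4C_{j-1}+80K$ for $j\ge1$.

\begin{lemma}\label{lem:pairwise}
Let $r\ge 6$ and $j\ge 0$ be integers, and let $x\ge 1$ be real. Let $\Pi$ be a family of shortest paths of length at most $r^j$ whose $2r^j$-load is at most $\Lambda x^{2^{j+1}}$. Then there is a set $F$ of at most $nx\sqrt\Lambda$ edges under which every path in $\Pi$ has error at most $C_jr^{j-1}$.
\end{lemma}

We prove it in Section~\ref{sec:induction} by applying the next lemma once for each value of $j$.

\begin{lemma}[Load reduction]\label{lem:reduce}
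Let $L,\rho\ge1$ be integers and let $p>0$. Let $\Pi$ be a family of paths of length at most $L$ whose $(L+3\rho)$-load is at most $p$. Then there is a family $\Sigma$ of subpaths of paths in $\Pi$ such that:
\begin{enumerate}[(i)]
\item the $\rho$-load of $\Sigma$ is at most $4\sqrt{p\lambda}$;
\item every path in $\Pi$ is a concatenation of at most four \emph{shadowed} subpaths, where a subpath is called shadowed if a single member of $\Sigma$ passes within distance $2\rho$ of both its endpoints.
\end{enumerate}
\end{lemma}

The next three subsections prove Lemma~\ref{lem:reduce}.

\subsection{Preparation: choosing the hubs}

A \emph{list} is a sequence of distinct vertices. Given a set $S\subseteq V$ of \emph{hubs}, the \emph{head} of a list is the part strictly before its first hub, or the whole list if it contains no hub.

\begin{lemma}\label{lem:hubs}
For every family of lists and every $\tau>0$, there is a set $S$ of hubs such that:
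\begin{enumerate}[(a)]
\item every vertex lies in at most $2\tau$ heads;
\item if a set $X\subseteq V$ meets at most $N$ lists, then $|S\cap X|\le \lambda N/\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $S=\emptyset$, and call a vertex \emph{crowded} if it currently lies in more than $2\tau$ heads. While crowded vertices exist, do the following. Each list whose head contains $q$ crowded vertices votes for the first $\ceil{q/2}$ of them. The total number of votes exceeds $\tau$ times the number of crowded vertices, so some crowded vertex gets more than $\tau$ votes. Add this vertex to $S$, and charge one unit to each list that voted for it. A hub lies in no head, so the process terminates, and then (a) holds.

Heads only shrink, and hence so does the set of crowded vertices. The number $q$ of a list therefore never increases. When the list is charged, this number drops from $q\ge1$ to at most $\ceil{q/2}-1<q/2$. Initially $q\le n\le 2^\lambda$, so each list is charged at most $\lambda$ times. Each hub in $X$ charges more than $\tau$ lists, all of which meet $X$. This gives (b).
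\end{proof}

Now let $\Pi,L,\rho,p$ be as in Lemma~\ref{lem:reduce}. A vertex is \emph{near} another vertex, or near a path, if it is within distance $\rho$ of it. Each path $\pi\in\Pi$, say from $s$ to $t$, gives two lists. To form its \emph{forward list}, walk from $s$ to $t$, and at each vertex of $\pi$ append, in any order, all vertices near it that have not been listed yet. To form its \emph{backward list}, do the same from $t$ to $s$. Let $S$ be given by Lemma~\ref{lem:hubs} for these $2|\Pi|$ lists with $\tau=\sqrt{p\lambda}$.

\begin{observation}\label{obs:few}
For every $v\in V$, the ball $\ball(v,L+2\rho)$ contains at most $2\tau$ hubs.
\end{observation}
\begin{proof}
A list that meets this ball comes from a path that meets $\ball(v,L+3\rho)$. There are at most $2p$ such lists, so Lemma~\ref{lem:hubs}(b) gives the bound $2p\lambda/\tau=2\tau$.
\end{proof}

We build $\Sigma$ in two steps, starting from the empty family.

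\subsection{Step 1. Handling prefixes and suffixes}

Consider each path $\pi\in\Pi$, say from $s$ to $t$. If no hub is near $\pi$, add $\pi$ to $\Sigma$; it then shadows itself. Otherwise, let $a$ and $b$ be the first and the last vertex of $\pi$ that are near a hub. If $a\ne s$, add the prefix $\pi[s,a)$ to $\Sigma$. It shadows $\pi[s,a]$, because $a$ is adjacent to its last vertex. Likewise, if $b\ne t$, add the suffix $\pi(b,t]$, which shadows $\pi[b,t]$. We call $\pi[a,b]$ the \emph{middle} of $\pi$ and leave it to Step~2.

\begin{claim}\label{clm:step1}
The paths added in Step 1 have $\rho$-load at most $2\tau$.
\end{claim}
\begin{proof}
A vertex near $\pi[s,a)$ enters the forward list of $\pi$ before any hub does, so it lies in the head of that list. The same holds for a vertex near $\pi$ when $\pi$ is added whole. Symmetrically, a vertex near $\pi(b,t]$ lies in the head of the backward list. Different added paths correspond to different lists, so the claim follows from Lemma~\ref{lem:hubs}(a).
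\end{proof}

\subsection{Step 2. Handling the middles}

Keep a set $U_v$ of hubs for every $v\in V$, initially empty, and go through the middles in any order. For a middle $\pi[a,b]$, pick a hub $h$ near $a$ and a hub $h'$ near $b$, possibly equal.
\begin{itemize}
\item If some vertex $v$ near $\pi[a,b]$ has $h,h'\in U_v$, then \emph{skip} the middle.
\item Otherwise \emph{buy} it: add $\pi[a,b]$ to $\Sigma$, and add $h,h'$ to $U_v$ for every $v$ near $\pi[a,b]$.
\end{itemize}
Thus a hub belongs to $U_v$ only if it and $v$ are near a common bought middle.

\begin{claim}\label{clm:step2}
The bought middles have $\rho$-load at most $2\tau$, and every middle is a concatenation of at most two shadowed subpaths.
\end{claim}
\begin{proof}
Each purchase of a middle near $v$ enlarges $U_v$. Middles have length at most $L$, so $U_v\subseteq\ball(v,L+2\rho)$, and $|U_v|\le2\tau$ by Observation~\ref{obs:few}. This bounds the load.

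A bought middle shadows itself. Suppose that $\pi[a,b]$ is skipped because of $v$, and let $z$ be a vertex of $\pi[a,b]$ near $v$; see Figure~\ref{fig:skip}. Since $h\in U_v$, both $h$ and $v$ are near some bought middle $\sigma$. Then $a$ and $z$ are within distance $2\rho$ of $\sigma$, so $\pi[a,z]$ is shadowed. In the same way, $h'\in U_v$ gives a bought middle $\sigma'$ that shadows $\pi[z,b]$.
\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[thick,scale=0.8,dot/.style={circle,fill=black,inner sep=1.6pt}]
\draw[line width=0.7mm,orange] (0,0)--(2.7,0) (11.3,0)--(14,0) (2,2)--(6.6,2) (7.4,2)--(12,2);
\draw[dashed] (2.7,0)--(11.3,0);
\draw[dotted] (3,0)--(3,2) (11,0)--(11,2) (7,0)--(7,1) (6.2,2)--(7,1)--(7.8,2);
\node[dot,label=below:$s$] at (0,0) {};
\node[dot,label=below:$a$] at (3,0) {};
\node[dot,label=below:$z$] at (7,0) {};
\node[dot,label=below:$b$] at (11,0) {};
\node[dot,label=below:$t$] at (14,0) {};
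\node[dot,label=left:$h$] at (3,1) {};
\node[dot,label=right:$v$] at (7,1) {};
\node[dot,label=right:$h'$] at (11,1) {};
\node at (4.4,2.4) {$\sigma$};
\node at (9.6,2.45) {$\sigma'$};
\end{tikzpicture}
\caption{A path whose middle is skipped. The four orange paths belong to $\Sigma$. Each dotted link has length at most $\rho$.}\label{fig:skip}
\end{figure}

By Claims~\ref{clm:step1} and~\ref{clm:step2}, the $\rho$-load of $\Sigma$ is at most $4\tau=4\sqrt{p\lambda}$. A path that was not added whole splits into at most one shadowed subpath at each end and at most two in the middle. This proves Lemma~\ref{lem:reduce}.

\subsection{Size and stretch analysis}\label{sec:induction}

\begin{proof}[Proof of Lemma~\ref{lem:pairwise}]
We use induction on $j$, with $r$ and $x$ fixed.

\medskip\noindent\textbf{Base case.}
For $j=0$, every path in $\Pi$ has at most one edge. Let $F$ be the set of these edges, so that all paths in $\Pi$ have error zero. Fix $v\in V$. Each edge counted in $\sum_{u:\,uv\in F}\deg_F(u)$ meets $\ball(v,1)$ and is counted at most twice, so this sum is at most $2\Lambda x^2$. By Cauchy--Schwarz,
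\[
(2|F|)^2\le n\sum_{u\in V}\deg_F(u)^2=n\sum_{v\in V}\ \sum_{u:\,uv\in F}\deg_F(u)\le 2n^2\Lambda x^2 .
\]
Hence $|F|\le nx\sqrt\Lambda$.

\medskip\noindent\textbf{Inductive step: size.}
Let $j\ge1$ and $\ell=r^{j-1}$. Apply Lemma~\ref{lem:reduce} with $L=r\ell$, $\rho=2\ell$ and $p=\Lambda x^{2^{j+1}}$. Its hypothesis holds because $L+3\rho=(r+6)\ell\le2r^j$. We obtain a family $\Sigma$ of shortest paths whose $2\ell$-load is at most
\[
4\sqrt{p\lambda}=96\lambda x^{2^j}=\Lambda x^{2^j}/6 .
\]
Cut each $\sigma\in\Sigma$ into at most $r$ consecutive pieces of length $\ell$, the last one possibly shorter. The cut points and the endpoints of $\sigma$ are its \emph{breakpoints}. Since $\sigma$ is a shortest path, its vertices in any ball of radius $2\ell$ lie on a subpath of length at most $4\ell$, and such a subpath meets at most six pieces. The family of all pieces therefore has $2\ell$-load at most $\Lambda x^{2^j}$. By induction, there is a set $F$ of at most $nx\sqrt\Lambda$ edges under which every piece has error at most $C_{j-1}r^{j-2}$.

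\medskip\noindent\textbf{Inductive step: stretch.}
We show that the same $F$ works for $\Pi$. By Observation~\ref{obs:err}(i), any two breakpoints of one path $\sigma\in\Sigma$ have error at most $r\cdot C_{j-1}r^{j-2}=C_{j-1}\ell$. If $\sigma$ shadows a subpath, then each endpoint of that subpath is within distance $2\rho+\ell=5\ell$ of a breakpoint of $\sigma$. By Observation~\ref{obs:err}(ii), the subpath has error at most $(C_{j-1}+20K)\ell$. Each path in $\Pi$ consists of at most four shadowed subpaths, so by Observation~\ref{obs:err}(i) its error is at most $(4C_{j-1}+80K)\ell\le C_jr^{j-1}$.
\end{proof}

\section{Almost Optimal Sublinear Additive Spanners}\label{sec:all}

We now prove Theorem~\ref{thm:main}. Set
\[
x=(n\sqrt\lambda)^{1/K},\qquad m=nx\sqrt\Lambda=24(n\sqrt\lambda)^{1+1/K},\qquad p=\ceil{3\lambda m}.
\]
Since $2^{k+1}=K+1$, these choices give
\begin{equation}\label{eq:p}
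\Lambda x^{2^{k+1}}=576\lambda\cdot n\sqrt\lambda\cdot x=24\lambda m\ge p .
\end{equation}

\subsection{Algorithm description}

Fix an integer $r\ge6$, and say that $F\subseteq E$ \emph{serves} a pair $(s,t)$ if $\err_F(s,t)\le C_kr^{k-1}$.

\begin{lemma}\label{lem:half}
Let $\pset$ be a nonempty set of vertex pairs, each at distance at most $r^k$. Then some set of at most $m$ edges serves more than half of the pairs in $\pset$.
\end{lemma}
\begin{proof}
Call $F\subseteq E$ \emph{bad} if $|F|\le m$ and $F$ serves at most half of $\pset$. There are at most $(|E|+1)^m\le n^{2m}\le2^{2\lambda m}$ bad sets. Draw $p$ pairs from $\pset$ independently and uniformly. A fixed bad set serves all of them with probability at most $2^{-p}$. As $2^{2\lambda m-p}<1$, we can fix a sample that no bad set serves completely.

Take one shortest path for each sampled pair. These $p$ paths have load at most $p$ at every radius. By \eqref{eq:p}, Lemma~\ref{lem:pairwise} applies with $j=k$, and gives a set of at most $m$ edges that serves the whole sample. This set is not bad, so it serves more than half of $\pset$.
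\end{proof}

Start with the set of all pairs at distance at most $r^k$. Apply Lemma~\ref{lem:half}, discard the pairs that are served, and repeat. There are at most $n^2\le 2^{2\lambda}$ pairs, so none remains after at most $2\lambda$ rounds. The union $F_r$ of the edge sets obtained has at most $2\lambda m$ edges, and it serves every pair at distance at most $r^k$. Our spanner is
\[
H=H_0\cup\bigcup_{r\in\{6,6^2,\dots,6^\lambda\}}F_r .
\]

\subsection{Stretch analysis}

Let $s,t$ be vertices at distance $d\ge1$. Take the smallest $r\in\{6,6^2,\dots,6^\lambda\}$ with $r^k\ge d$, which exists because $d<n\le 6^\lambda$. Either $r=6$ or $(r/6)^k<d$, so $r\le6d^{1/k}$ in both cases. Since $F_r$ serves $(s,t)$,
\[
\dist_H(s,t)-d\le C_kr^{k-1}\le 27\cdot2^{k+1}\cdot4^k\cdot6^{k-1}\cdot d^{1-1/k}=9\cdot48^k\cdot d^{1-1/k}.
\]

\subsection{Size analysis}

There are $\lambda$ values of $r$, so by Lemma~\ref{lem:mult},
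\[
|E(H)|\le|E(H_0)|+2\lambda^2m=O\big(n^{1+1/K}\lambda^{\frac52+\frac1{2K}}\big)=O\big(n^{1+\frac1{2^{k+1}-1}}\log^3n\big).
\]
This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:tz}. \qed

\end{document}
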